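# Central limit theorem for random walks on infinite-dimensional symmetric spaces of finite rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a central limit theorem for the distance $d(o,g_n\cdots g_1o)$, where $g_1,g_2,\dots$ are independent and identically distributed isometries of the symmetric space of $\mathrm O(p,\infty)$. We only require a finite second moment and a positive drift. The walk may be reducible and its Lyapunov exponents may have multiplicities.

**Contents**

1. Introduction and results
2. Products of operators with a simple top exponent
3. Finite-dimensional bundles and martingales
4. Cocycles with a single Lyapunov exponent
5. Random walks on spaces of finite index
6. Positivity of the exponents
7. Limit theorems for the distance
8. A counterexample for general operators

## 1. Introduction and results

### 1.1. Notation and background

Let $\mathcal H=\mathcal H_+\oplus\mathcal H_-$ be an orthogonal decomposition of a separable real Hilbert space, with $\dim\mathcal H_+=p<\infty$ and $\dim \mathcal H_-=\infty$. Let $J$ be the operator equal to $\pm1$ on $\mathcal H_\pm$, and set $[v,w]=\langle Jv,w\rangle$. We call $p$ the index of this form. We denote by $G=\mathrm O(p,\infty)$ the group of bounded invertible operators that preserve the form, with the Borel structure of the strong operator topology.

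The $p$-dimensional subspaces on which the form is positive definite constitute a Riemannian symmetric space $\mathbb X$, with base point $o=\mathcal H_+$. It has non-positive curvature, infinite dimension and rank $p$, and its isometry group is $G/\{\pm1\}$. The study of these spaces was proposed by Gromov [Gro93] and developed by Duchesne [Duc13].

The singular values of a bounded operator $h$ are defined by $\|\wedge^kh\|=s_1(h)\cdots s_k(h)$. For $g\in G$, we have $s_k(g)=1$ when $k>p$. We set
$$\kappa(g)=(\log s_1(g),\dots,\log s_p(g)).$$
With a suitable normalization of the metric, $d(o,go)$ is the Euclidean length $|\kappa(g)|$.

Let $g_1,g_2,\dots$ be independent random elements of $G$ with law $\mu$, and let $S_n=g_n\cdots g_1$. We always assume that $\mu$ has a finite second moment:
$$\int_G d(o,go)^2\,\mu(dg)<\infty. \tag{1.1}$$
By Kingman's theorem, $\kappa(S_n)/n$ converges almost surely to a vector $\lambda=(\lambda_1,\dots,\lambda_p)$ with $\lambda_1\geq\dots\geq\lambda_p\geq0$. We put $\lambda_k=0$ for $k>p$. The number $|\lambda|$ is the drift of the walk.

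Our main result describes the fluctuations of the distance.

**Theorem 1.1.** *Assume (1.1) and $|\lambda|>0$. Then there exists $\upsilon\geq0$ such that*
$$\frac{d(o,S_no)-n|\lambda|}{\sqrt n}\xrightarrow[n\to\infty]{\text{law}}\mathcal N(0,\upsilon^2).$$

**Remark 1.2.** In finite dimension, central limit theorems of this kind go back to Le Page [LeP82] and Guivarc'h and Raugi [GR85]. Benoist and Quint [BQ16] obtained them with a second moment, under irreducibility or reductivity assumptions. Barrientos and Malicet [BM26] treated the norm of reducible matrix products with a simple top exponent and an exponential moment. These works rely on the local compactness of finite-dimensional projective spaces.

On $\mathbb X$, the theorem of Karlsson and Margulis [KM99] shows that the walk follows a geodesic up to an error $o(n)$, and boundary maps were constructed in [Duc13, BDL16, DLP23]. Central limit theorems on possibly non-proper CAT(0) spaces are known for groups with contracting isometries, see Choi [Cho22] and Le Bars [LeB22, LeB23]. This covers non-elementary walks when $p=1$. When $p\geq2$, every geodesic of $\mathbb X$ lies in a flat plane and no isometry is contracting. To our knowledge, no central limit theorem was available in this case.

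**Remark 1.3.** Neither assumption can be removed, as one sees from walks by translations along a geodesic. With infinite variance, the fluctuations are larger than $\sqrt n$. With zero drift, the limit is the absolute value of a Gaussian variable. The variance $\upsilon^2$ may vanish, for instance when $\mu$ is a Dirac mass. The theorem also applies to $\mathrm U(p,\infty)$ and $\mathrm{Sp}(p,\infty)$, which are subgroups of $\mathrm O(2p,\infty)$ and $\mathrm O(4p,\infty)$.

We will deduce Theorem 1.1 from the next two statements.

**Theorem 1.4.** *Assume (1.1), and let $K$ be the set of $k\leq p$ such that $\lambda_k>\lambda_{k+1}$. Then the random vector*
$$\frac1{\sqrt n}\Big(\log\|\wedge^kS_n\|-n(\lambda_1+\dots+\lambda_k)\Big)_{k\in K}$$
*converges in law to a centered Gaussian vector.*

**Theorem 1.5.** *Assume (1.1). Then $\mathbb E\,|\kappa(S_n)-n\lambda|=O(n^\alpha)$ for every $\alpha>1/2$.*

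In view of [BM26], one might expect Theorem 1.4 to hold for any operator product with a gap in its Lyapunov spectrum. This is false, so the invariant form plays an essential role.

**Proposition 1.6.** *There exist two invertible operators of a Hilbert space, both trace class perturbations of the same orthogonal operator, with the following property. If $S_n$ is their random product with probabilities $(\frac12,\frac12)$, then the top Lyapunov exponent is positive and simple, but $(\log\|S_n\|-b_n)/\sqrt n$ is not tight for any real sequence $(b_n)$.*

### 1.2. Sketch of the proof

We expand the Euclidean length around $n\lambda$. The linear term only involves the indices in $K$, and is handled by Theorem 1.4. The quadratic term measures how the walk moves inside the blocks of equal exponents. It is negligible by Theorem 1.5.

We have neither a compact projective space nor the structure theory of algebraic groups at our disposal. We use instead the set of maximal non-negative subspaces of $\mathcal H$. It is compact for the weak topology and carries a vector bundle of rank $p$. After the preliminaries of Section 2, we show in Section 3 that such a bundle allows one to approximate the logarithm of the norm by a martingale, provided that its fibers detect the top exponent. The martingale is built by the duality method of [BQ16]. The condition on the fibers is checked in Section 5.

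Multiplicities are treated in Section 4. On a block of equal exponents, the cocycle can be written in terms of the past of the walk, and also in terms of its future. Amenable reduction and Ledrappier's invariance principle make it triangular with conformal diagonal blocks, as in [KS13]. The two descriptions then give enough independence to bound the conformal factors.

This argument needs the block to be finite-dimensional, which fails for the exponent $0$. In Section 6, we show that this difficulty disappears once finite-dimensional invariant subspaces have been removed. The theorems are proved in Section 7 and Proposition 1.6 in Section 8.

## 2. Products of operators with a simple top exponent

### 2.1. Setting

We realize $(g_n)_{n\in\mathbb Z}$ as the coordinates on $(\Omega,\mathbb P)=(G,\mu)^{\mathbb Z}$, with the shift $T$ such that $g_n\circ T=g_{n+1}$. The past $\mathscr P=\sigma(g_n:n\leq0)$ and the future $\mathscr F=\sigma(g_n:n\geq1)$ are independent. We write
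$$S_{a,b}=g_b\cdots g_{a+1},\qquad Z_n=1+\log\|g_n\|,\qquad N(h)=\max\{\|h\|,\|h^{-1}\|\}.$$
The variables $Z_n$ are independent and square integrable. The letter $C$ denotes deterministic constants. Signs, orthonormal frames and coset representatives are always chosen measurably.

A *module* is a separable Hilbert space $V$ on which $\mu$-almost every $g$ acts, measurably, by an invertible operator with $\log N(g|_V)\leq C(1+\log\|g\|)$. A closed subspace $V'$ is *invariant* if $gV'=V'$ for $\mu$-almost every $g$. Tensor products, exterior powers and quotients of invariant subspaces are again modules.

When a module is fixed, norms refer to it, and its exponents are $\ell_k=\lim\frac1n\log s_k(S_n)$. We say that the top exponent $\ell=\ell_1$ is *simple* if $\ell_1>\ell_2$ or $\dim V=1$. The statements of Sections 2 and 3 are elementary in dimension one, and we leave this case aside in the proofs. They also apply to the *adjoint sequence* $(g_{1-n}^*)$, whose products are the $S_{-n,0}^*$.

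### 2.2. Limit directions

If $s_2(h)<s_1(h)$, let $\eta(h)$ be the unit vector, defined up to sign, at which $h$ attains its norm. For $\|v\|\leq1$, we have
$$s_1(h)|\langle v,\eta(h)\rangle|\leq\|hv\|\leq s_1(h)|\langle v,\eta(h)\rangle|+s_2(h). \tag{2.1}$$
Applying the left inequality to $gh$ and to $v\perp\eta(h)$ gives
$$\sin\angle(\eta(h),\eta(gh))\leq N(g)^2\,s_2(h)/s_1(h). \tag{2.2}$$

**Lemma 2.1.** *Let $V$ be a module with simple top exponent. Up to signs, the limits $\eta=\lim\eta(S_n)$ and $\xi=\lim\eta(S_{-n,0}^*)$ exist almost surely. They are measurable with respect to $\mathscr F$ and $\mathscr P$ respectively, and the following properties hold almost surely.*

1. *Uniformly on the unit ball, $\|S_nv\|/\|S_n\|\to|\langle v,\eta\rangle|$. Moreover, $\limsup\frac1n\log\|S_n|_{\eta^\perp}\|\leq\ell_2$.*
2. *We have $g_1\xi\in\mathbb R(\xi\circ T)$ and $g_1^*(\eta\circ T)=\pm e^\phi\eta$, where $|\phi|\leq CZ_1$ and $\mathbb E\phi=\ell$.*
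3. *We have $\langle\xi,\eta\rangle\neq0$.*

*Finally, if $\Phi_n=\sum_{i<n}\phi\circ T^i=\log\|S_n^*(\eta\circ T^n)\|$, the sequence $\log\|S_n\|-\Phi_n$ is tight.*

*Proof.* By (2.2), the vectors $\eta(S_n)$ converge at the rate $e^{(\ell_2-\ell+o(1))n}$. Together with (2.1), this gives (1).

Applying (1) to $S_{1,n}$ and to the vectors $g_1v$, we get
$$\|S_n\|/\|S_{1,n}\|\to e^\phi:=\|g_1^*(\eta\circ T)\|\quad\text{and}\quad|\langle g_1v,\eta\circ T\rangle|=e^\phi|\langle v,\eta\rangle|.$$
By dominated convergence, $\mathbb E\phi$ is the limit of $\mathbb E\log\|S_n\|-\mathbb E\log\|S_{n-1}\|$, which must be $\ell$. The assertion on $\xi$ follows by passing to the adjoint sequence.

By Birkhoff's theorem, $\log\|S_{-n,0}^*\eta\|=\Phi_n\circ T^{-n}$ is equal to $n\ell+o(n)$. Hence (1) for the adjoint sequence gives (3). It also shows that $(\log\|S_n\|-\Phi_n)\circ T^{-n}$ converges to $-\log|\langle\xi,\eta\rangle|$. ∎

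### 2.3. Filtrations

All filtrations are finite and consist of closed subspaces. Their successive quotients will be called *pieces*. A filtration of $V$ with pieces $V_i$ induces a filtration of $\wedge^kV$ whose pieces are the tensor products $\bigotimes_i\wedge^{k_i}V_i$ with $\sum k_i=k$.

**Lemma 2.2.** *Let $V$ be a module with simple top exponent $\ell$ and an invariant filtration. Then some piece $V'$ has simple top exponent $\ell$, and $\log\|S_n\|_V-\log\|S_n\|_{V'}$ is tight.*

*Proof.* The singular values on a piece are bounded by those on $V$, so a piece with top exponent $\ell$ has a simple top exponent. By induction, it suffices to consider a single invariant subspace $V_1$.

On the event $\eta\not\perp V_1$, the ratio $\|S_n|_{V_1}\|/\|S_n\|$ has a positive limit. On its complement, the top exponent of $V_1$ is at most $\ell_2$. This event therefore has probability $0$ or $1$. If it has probability $1$, we take $V'=V_1$. Otherwise $\|S_n\|_{V/V_1}=\|S_n^*|_{V_1^\perp}\|\geq e^{\Phi_n}$, and we take $V'=V/V_1$. ∎

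**Lemma 2.3.** *Let $h_1,\dots,h_n$ be operators that map each term of a filtration of length $m$ into itself. Let $\theta\in\mathbb R$ and $R\geq0$. Suppose that $\|h_i\|\leq e^R$, and that on each piece $\|h_b\cdots h_{a+1}\|\leq e^{(b-a)\theta+R}$ for all $0\le a\leq b\le n$. Then, for all such $a,b$,*
$$\log\|h_b\cdots h_{a+1}\|\leq(b-a)\theta+C_m\big(R+|\theta|+\log(n+1)\big).$$

*Proof.* Write each $h_i$ as a block diagonal operator plus a strictly triangular one, of norm at most $2e^R$, and expand the product. A non-zero term has $j\leq m-1$ strictly triangular factors, and its norm is at most $(2e^R)^je^{(b-a-j)\theta+(j+1)R}$. There are at most $(n+1)^{m-1}$ such terms. ∎

From now on, we fix $\alpha\in(\frac12,1)$. We say that a cocycle $(A_{a,b})$ *has rate at most $\theta$* if
$$\mathbb E\max_{0\leq a\leq b\leq n}\big(\log\|A_{a,b}\|-(b-a)\theta\big)=O(n^\alpha).$$
Rates add under tensor products. Since $\mathbb E\max_{i\leq n}Z_i=O(\sqrt n)$, Lemma 2.3 shows that a filtered module has rate at most $\theta$ as soon as all its pieces do.

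**Lemma 2.4.** *If $u\geq0$ is integrable and $u\circ T\leq u+CZ_1$, then $\mathbb E\max_{0\le i\leq n}u\circ T^i=O(\sqrt n)$.*

*Proof.* Let $m=\lceil\sqrt n\rceil$ and $B_j=Z_{jm+1}+\dots+Z_{jm+m}$. The maximum is at most
$$\sum_{j=0}^mu\circ T^{jm}+Cm\,\mathbb EZ_1+C\Big(\sum_{j=0}^m(B_j-\mathbb EB_j)^2\Big)^{1/2}.$$
Each of the three terms has expectation $O(m)$. ∎

## 3. Finite-dimensional bundles and martingales

### 3.1. Deviation estimates

The *waiting time* of a property depending on $m$ is the least $\tau\geq1$ such that it holds for all $m\geq\tau$. The next lemma is a martingale form of the Hsu–Robbins theorem, compare [BQ16].

**Lemma 3.1.** *Let $(Y_i)$ be adapted to a filtration $(\mathscr G_i)$, with $\mathbb E(Y_i\mid\mathscr G_{i-1})\leq0$. Suppose that $|Y_i|\leq Z_i'$, where the $Z_i'$ are square integrable, have the same law, and $Z_i'$ is independent of $\mathscr G_{i-1}$. For $\varepsilon>0$, the waiting time of $Y_1+\dots+Y_m\leq\varepsilon m$ has an expectation bounded in terms of $\varepsilon$ and the law of $Z_1'$.*

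*Proof.* We use Freedman's inequality [Fre75]. If a supermartingale starts at $0$, has increments at most $c$, and has total conditional variance at most $b$, then it reaches $x$ with probability at most $(eb/cx)^{x/c}$.

For $M=2^j$, apply this to the variables $\min\{Y_i,\varepsilon M/4\}$, $i\leq M$, with $x=\varepsilon M/2$. The property then fails for some $m\in(M/2,M]$ with probability at most $M\,\mathbb P(Z_1'>\varepsilon M/4)+CM^{-2}$. After multiplication by $M$, this is summable in $j$. ∎

Let $V$ be a module with simple top exponent. For every $\varepsilon>0$, the following properties have integrable waiting times:
$$\begin{gathered}\log N(g_{m+1})\leq\varepsilon m,\qquad Z_1+\dots+Z_m\leq2m\,\mathbb EZ_1,\\ \log\|S_m\|\leq(\ell+\varepsilon)m,\qquad\log\|\wedge^2S_m\|\leq(\ell+\ell_2+\varepsilon)m.\end{gathered}\tag{3.1}$$
The first follows from (1.1) and the second from Lemma 3.1. For the last two, cut the product into blocks of a large fixed length, apply Lemma 3.1 to the logarithms of their norms, and bound the incomplete block by the first property.

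We say that $V$ is *regular* if, for every $\varepsilon>0$, the property $\log\|S_m\|\geq(\ell-\varepsilon)m$ also has an integrable waiting time. In that case, take $\varepsilon=(\ell-\ell_2)/20$ and let $\tau$ be the waiting time of all five properties. By (2.2), for $n\geq m\geq\tau$,
$$s_2(S_m)/s_1(S_m)\leq e^{-17\varepsilon m},\qquad\|\eta(S_n)-\eta\|\leq Ce^{-15\varepsilon m}. \tag{3.2}$$

**Lemma 3.2.** *Suppose that $V$ is regular, both for $(g_n)$ and for the adjoint sequence. Then*
$$\Delta=\sup_{n\geq0}\big(\log\|S_n\|-\log\|S_n\xi\|\big)$$
*is integrable. Moreover, $|\langle\xi,\eta\rangle|\geq e^{-\Delta}$ and $\Delta\circ T\leq\Delta+CZ_1$.*

*Proof.* The last two assertions follow from Lemma 2.1. Let $\tau^*$ be the analogue of $\tau$ for the adjoint sequence. Suppose that $m\geq\max\{\tau,\tau^*\}$ and $\|S_{-m,m}\|\geq e^{2m(\ell-\varepsilon)}$. Splitting off the rank one parts of $S_m$ and $S_{-m,0}$, we get
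$$e^{-4\varepsilon m}\leq\frac{\|S_{-m,m}\|}{\|S_m\|\,\|S_{-m,0}\|}\leq|\langle\eta(S_m),\eta(S_{-m,0}^*)\rangle|+2e^{-17\varepsilon m}.$$
If $m$ exceeds a constant, (3.2) gives $|\langle\xi,\eta(S_n)\rangle|\geq e^{-5\varepsilon m}$ for all $n\geq m$. By (2.1), the terms with $n\geq m$ in the supremum are at most $5\varepsilon m$. The others are at most $C(Z_1+\dots+Z_m)\leq Cm$. Thus, for large $m$,
$$\mathbb P(\Delta>Cm)\leq\mathbb P(\tau>m)+\mathbb P(\tau^*>m)+\mathbb P(\tau>2m),$$
which is summable. ∎

### 3.2. Approximation by a martingale

By a *compact $\mu$-space*, we mean a compact metrizable space $B$ together with, for $\mu$-almost every $g$, a continuous map $b\mapsto gb$, which is jointly Borel in $(g,b)$. Such a space carries an ergodic stationary measure.

A *weak bundle* in $V$ consists of a compact $\mu$-space $B$ and of linear maps $\iota_b:\mathbb R^r\to V$ with three properties:

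- $C^{-1}|u|\leq\|\iota_bu\|\leq C|u|$;
- $b\mapsto\iota_bu$ is weakly continuous for each $u$;
- the fibers $\mathcal E_b=\iota_b\mathbb R^r$ satisfy $g\mathcal E_b=\mathcal E_{gb}$.

The matrix $A(g,b)=\iota_{gb}^{-1}g\,\iota_b$ is then continuous in $b$. Indeed it is bounded, and one may pass to weak limits in $\iota_{gb}A(g,b)=g\iota_b$.

In the spirit of Furstenberg and Kifer [FK83], we introduce the closed subspace
$$L=\{v\in V:\langle v,\eta\rangle=0\text{ almost surely}\}.$$
By separability, $\eta\perp L$ almost surely. Since $g_1$ and $\eta\circ T$ are independent, Lemma 2.1(2) gives $gL\subset L$ for $\mu$-almost every $g$.

**Proposition 3.3.** *Let $V$ be a module with simple top exponent. Suppose that it contains a weak bundle with no fiber included in $L$. Then $V$ is regular. Moreover, there exist a compact $\mu$-space $X$ and a Borel function $\sigma_0$ on $G\times X$ such that*
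$$|\sigma_0(g_1,x)|\leq CZ_1,\qquad\mathbb E\,\sigma_0(g_1,x)=0\quad(x\in X),$$
$$\sup_{n\geq1,\;x\in X}\mathbb E\Big|\Phi_n-n\ell-\sum_{i=1}^n\sigma_0(g_i,S_{i-1}x)\Big|<\infty.$$

*Proof.* Set $F_b=\iota_b^{-1}L$. As $L$ is weakly closed, the set of pairs $(b,u)$ with $u\in F_b$ is closed. Hence the set $B_0$ where $\dim F_b$ is maximal is closed, and $F_b$ is continuous on $B_0$. Since $gL\subset L$, we have $gB_0\subset B_0$, and $A(g,b)F_b=F_{gb}$ for $b\in B_0$.

Let $X$ be the compact set of pairs $x=(b,u)$ with $b\in B_0$, $u\perp F_b$ and $|u|=1$. It is non-empty by assumption. Let $u'$ be the orthogonal projection of $A(g,b)u$ on $F_{gb}^\perp$, and put
$$gx=(gb,u'/|u'|),\qquad\sigma(g,x)=\log|u'|,\qquad v_x=\iota_bu.$$
Then $\sigma$ is an additive cocycle, continuous in $x$, and $|\sigma(g_1,x)|\leq CZ_1$. By construction, $v_x\notin L$,
$$\|S_nv_x\|\geq C^{-1}e^{\sigma(S_n,x)},\qquad\text{and}\qquad S_nv_x\in e^{\sigma(S_n,x)}v_{S_nx}+L.$$
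Set $\chi(x,\eta)=\log|\langle v_x,\eta\rangle|\in[-\infty,C]$. Taking the scalar product of the last relation with $\eta\circ T^n$, we obtain
$$\sigma(S_n,x)+\chi(S_nx,\eta\circ T^n)=\Phi_n+\chi(x,\eta). \tag{3.3}$$

For each $x$, the variable $\chi(x,\eta)$ is finite with positive probability. On this event, (3.3) and the bound $\sigma(S_n,x)\leq\log\|S_n\|+C$ give $\sigma(S_n,x)/n\to\ell$. By Birkhoff's theorem, $\sigma$ has mean $\ell$ for every ergodic stationary measure on $X$, hence for every stationary measure. The Krylov–Bogolyubov argument then shows that $\frac1k\mathbb E\,\sigma(S_k,x)\to\ell$ uniformly in $x$.

We may now apply Lemma 3.1 to blocks of a large fixed length. For each $\varepsilon>0$, the waiting time of $\sigma(S_m,x)\geq(\ell-\varepsilon)m$ has an expectation bounded uniformly in $x$. In particular, $V$ is regular.

Take $\varepsilon$ as in (3.2), and let $\tau_x$ be the maximum of this waiting time and of $\tau$. For $m\geq\tau_x$, (2.1) and (3.2) give
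$$|\langle v_x,\eta\rangle|\geq C^{-1}e^{-2\varepsilon m}-Ce^{-15\varepsilon m}.$$
Thus $\chi(x,\eta)\geq-C\tau_x$, and $\sup_x\mathbb E|\chi(x,\eta)|<\infty$. The function $\psi(x)=\mathbb E\,\chi(x,\eta)$ is therefore bounded. Define
$$\sigma_0(g,x)=\sigma(g,x)-\ell+\psi(gx)-\psi(x).$$
Taking expectations in (3.3) with $n=1$ shows that $\sigma_0(g_1,x)$ is centered. The last estimate also follows from (3.3), because $S_nx$ and $\eta\circ T^n$ are independent. ∎

## 4. Cocycles with a single Lyapunov exponent

### 4.1. Amenable reduction and invariance principle

Let $T$ be any ergodic invertible transformation of a standard probability space, and let $A$ be a $\mathrm{GL}_r(\mathbb R)$-valued function with $\log N(A)$ integrable. We write $A_{a,b}=(A\circ T^{b-1})\cdots(A\circ T^a)$. We shall use two classical theorems.

**(Z)** (Zimmer [Zim84, Chapter 9], see also [ACO99].) There exist an amenable real algebraic subgroup $Q$ of $\mathrm{GL}_r(\mathbb R)$ and a measurable map $s$ with values in $\mathrm{GL}_r(\mathbb R)/Q$ such that $s\circ T=As$. The identity component $Q_0$ has finite index in $Q$. It preserves a flag $0=F_0\subset\dots\subset F_m=\mathbb R^r$ and a conformal structure on each $F_j/F_{j-1}$.

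**(L)** (Ledrappier [Led86], see also [AV10].) Let $\mathscr B$ be a $\sigma$-algebra with $T^{-1}\mathscr B\subset\mathscr B$ whose translates generate the full $\sigma$-algebra. If $A$ is $\mathscr B$-measurable and all its Lyapunov exponents are equal, then every invariant measurable line field is $\mathscr B$-measurable.

Suppose that the exponents of $A$ are all zero. The same is then true in every rational representation. By Chevalley's theorem, $\mathrm{GL}_r(\mathbb R)/Q$ embeds in the projective space of such a representation, so (L) also applies to $s$.

The *finite extension attached to $s$* is the set of pairs $(\omega,y)$, where $y\in\mathrm{GL}_r(\mathbb R)/Q_0$ lies above $s(\omega)$. We give it the uniform measure on the fibers and the transformation $\widehat T(\omega,y)=(T\omega,A(\omega)y)$. The subspaces $yF_j$ form an invariant flag, with invariant conformal structures on its pieces. The functions
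$$f_j(\omega,y)=\log\big|\det\big(A(\omega)|_{yF_j}\big)\big|,$$
computed with Euclidean volumes, are integrable. Their Birkhoff averages tend to $0$ almost everywhere.

### 4.2. A growth estimate

We return to the shift $(\Omega,T)$.

**Proposition 4.1.** *Let $A,A',H:\Omega\to\mathrm{GL}_r(\mathbb R)$ satisfy $(H\circ T)A=A'H$. Suppose that:*

- *$A\circ T^{-1}$ is $\mathscr P$-measurable and $A'$ is $\mathscr F$-measurable;*
- *$\log N(A)$ and $\log N(A')$ are at most $CZ_1$, and $\log N(H)$ is integrable;*
- *all the Lyapunov exponents of $A$ are equal to $\theta$.*

*Then $A$ has rate at most $\theta$.*

*Proof.* We may assume that $\theta=0$. Let $s$ be given by (Z). By (L) applied to $T^{-1}$, the map $s$ is $\mathscr P$-measurable. By (L) applied to $A'$, the map $s'=Hs$ is $\mathscr F$-measurable. We write $\omega^-$ and $\omega^+$ for the past and future coordinates.

*Step 1: size of the conjugacy.* Let $u=\min\{\log N(D):D\in s\}$, and define $u'$ from $s'$ in the same way. Then
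$$u(\omega^-)\leq u'(\omega^+)+\log N(H(\omega^-,\omega^+)).$$
Fixing a typical $\omega^+$, we see that $u$ is integrable. Since $u\circ T\leq u+CZ_1$, Lemma 2.4 gives
$$\mathbb E\max_{0\le i\leq n}u\circ T^i=O(\sqrt n). \tag{4.1}$$

*Step 2: the determinants.* We work in $L^2$ of the finite extension attached to $s$. Fix $j$ and let $\Psi_n=\sum_{i<n}f_j\circ\widehat T^i$. We claim that
$$\big\|\max_{b\leq n}|\Psi_b|\big\|_2=O(n^\alpha). \tag{4.2}$$
We adapt Ibragimov's doubling argument for $\rho$-mixing sequences [Ibr75].

Let $\Pi_-$ and $\Pi_+$ be the conditional expectations given $(\omega^-,y)$ and $(\omega^+,Hy)$. The joint law of these two variables has density at most $[Q:Q_0]$ with respect to the product of their laws. Hence $\Pi_-\Pi_+$ is a Hilbert–Schmidt operator.

The function $\Psi_n\circ\widehat T^{-n}$ depends only on $(\omega^-,y)$. The function $\Psi_n'=\log|\det(A'_{0,n}|_{HyF_j})|$ depends only on $(\omega^+,Hy)$. Put $E_n=r\log N(H)+r\log N(H\circ T^n)$, which is bounded in $L^1$. The difference $|\Psi_n-\Psi_n'|$ is at most $E_n$, and also at most $C\sum_{i\leq n}Z_i$. Therefore
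$$|\Psi_n-\Psi_n'|\leq\min\{E_n,Cn\}+C\Big|\sum_{i\leq n}(Z_i-\mathbb EZ_i)\Big|.$$
Both terms have $L^2$-norm $O(\sqrt n)$, so $\|\Psi_n-\Pi_+\Psi_n\|_2=O(\sqrt n)$. From $\Psi_{2n}\circ\widehat T^{-n}=\Psi_n\circ\widehat T^{-n}+\Psi_n$, we get
$$\|\Psi_{2n}\|_2^2\leq2\|\Psi_n\|_2^2+2\|\Psi_n\|_2\big(\|\Pi_-\Pi_+\Psi_n\|_2+C\sqrt n\big). \tag{4.3}$$

Consider the integers $n$ such that $\|\Psi_n\|_2\geq n^\alpha$. Since $\|\Psi_n\circ\widehat T-\Psi_n\|_2$ is bounded, any weak limit of $\Psi_n/\|\Psi_n\|_2$ along these integers is an invariant function. It is also orthogonal to all invariant functions, because $f_j$ is. Hence it is zero, and compactness gives $\|\Pi_-\Pi_+\Psi_n\|_2=o(\|\Psi_n\|_2)$.

By (4.3), we have $\|\Psi_{2n}\|_2\leq2^\alpha\|\Psi_n\|_2$ for all such $n$ that are large enough. For the other integers, $\|\Psi_{2n}\|_2\leq2n^\alpha$. Thus $\|\Psi_{2^k}\|_2=O(2^{\alpha k})$. Finally, cutting $[0,b]$ into dyadic intervals,
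$$\big\|\max_{b\leq2^k}|\Psi_b|\big\|_2\leq\sum_{i\leq k}2^{(k-i)/2}\|\Psi_{2^i}\|_2=O(2^{\alpha k}).$$
This proves (4.2).

*Step 3: conclusion.* Choose $D(\omega,y)\in y$ with $\log N(D)\leq u+C$. The cocycle $\widetilde A=(D\circ\widehat T)^{-1}AD$ takes its values in $Q_0$. On $F_j/F_{j-1}$, the norm of $\widetilde A_{a,b}$ is comparable to a root of its determinant.

The logarithm of this determinant is the difference of the Birkhoff sums of $f_j$ and $f_{j-1}$ between the times $a$ and $b$, up to an error $C(1+u\circ T^a+u\circ T^b)$. By (4.1) and (4.2), Lemma 2.3 applies to $\widetilde A$ with $\theta=0$ and a random $R$ of expectation $O(n^\alpha)$. Using (4.1) once more, we return from $\widetilde A$ to $A$. ∎

### 4.3. Invariant subbundles in infinite dimension

We will need a substitute for (L) in Hilbert bundles. An invertible probability preserving extension $(\widehat\Omega,\widehat T)$ of $\Omega$ is called *Markovian* if it has a $\sigma$-algebra $\widehat{\mathscr P}\supset\mathscr P$ such that:

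- $\widehat{\mathscr P}$ is independent of $\mathscr F$, and together they generate the full $\sigma$-algebra;
- $\widehat T^{-1}\widehat{\mathscr P}=\widehat{\mathscr P}\vee\sigma(g_1)$.

A bundle with a cocycle is *adapted* if its fiber at time $0$, with its metric, and the map from time $-1$ to time $0$ are $\widehat{\mathscr P}$-measurable. It is *neutral* if the cocycle multiplies all distances by $e^f$, where $f$ is an integrable function whose Birkhoff averages tend to $0$.

**Lemma 4.2.** *Let $\mathcal V$ be an adapted bundle of separable Hilbert spaces, with an invertible linear cocycle, over a Markovian extension. Suppose that it has a $\widehat{\mathscr P}$-measurable invariant filtration whose pieces are neutral for some equivalent $\widehat{\mathscr P}$-measurable Hilbert norms. Then every invariant measurable subbundle $\mathcal Y$ of finite rank is $\widehat{\mathscr P}$-measurable.*

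*Proof.* We first show that an invariant section $y$ of an adapted neutral bundle of separable metric spaces is $\widehat{\mathscr P}$-measurable. Let $m_n$ be the conditional law of $y$ given $\widehat{\mathscr P}\vee\sigma(g_1,\dots,g_n)$, and set
$$\rho_n=\int\min\{1,d(y,z)\}\,m_n(dz).$$
By martingale convergence, $\rho_n\to0$ almost surely. The map from time $-n$ to time $0$ is $\widehat{\mathscr P}$-measurable, so it sends $m_n\circ\widehat T^{-n}$ to $m_0$. Writing $f_{-n,0}=\sum_{i=1}^nf\circ\widehat T^{-i}$, we get
$$\rho_0\leq\max\{1,e^{f_{-n,0}}\}\,\rho_n\circ\widehat T^{-n}.$$

Fix $\delta>0$. The sets $K_M=\{\sup_{n\geq M}\rho_n\leq\delta\}$ cover a set of full measure. By Atkinson's recurrence theorem [Atk76], for almost every point of $K_M$ there are infinitely many $n$ such that its image by $\widehat T^{-n}$ lies in $K_M$ and $|f_{-n,0}|\leq1$. Hence $\rho_0\leq e\delta$ almost surely. As $\delta$ is arbitrary, $\rho_0=0$, which is our assertion. In particular, invariant functions are $\widehat{\mathscr P}$-measurable.

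The assumptions of the lemma pass to exterior powers, so we may suppose that $\mathcal Y$ has rank one. Let $(\mathcal V_j)$ be the filtration and let $e^{f^{(j)}}$ be the conformal factor on $\mathcal V_j/\mathcal V_{j-1}$. The least $i$ such that $\mathcal Y\subset\mathcal V_i$ is an invariant function, and we may assume that it is constant. For $j<i$, let $\mathcal Y_j$ be the image of $\mathcal Y$ in $\mathcal V_i/\mathcal V_j$.

The cocycle acts isometrically on the projective space of $\mathcal V_i/\mathcal V_{i-1}$, so $\mathcal Y_{i-1}$ is $\widehat{\mathscr P}$-measurable. Suppose that $\mathcal Y_j$ is $\widehat{\mathscr P}$-measurable, with $j\geq1$. The lines of $\mathcal V_i/\mathcal V_{j-1}$ above $\mathcal Y_j$ form an affine space directed by $\mathrm{Hom}(\mathcal Y_{i-1},\mathcal V_j/\mathcal V_{j-1})$. This bundle is adapted and neutral, with $f=f^{(j)}-f^{(i)}$. Hence $\mathcal Y_{j-1}$ is $\widehat{\mathscr P}$-measurable, and we conclude by descending induction. ∎

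## 5. Random walks on spaces of finite index

### 5.1. Reduced spaces

We refer to [Bog74] for the linear algebra of forms of finite index. We write $F^{[\perp]}$ for the orthogonal of $F$ with respect to the form. A vector $v$ is *non-negative* if $[v,v]\geq0$, and a subspace is *isotropic* if the form vanishes on it.

We say that $\mathcal H$ is *reduced* if no finite-dimensional invariant subspace contains a non-zero non-negative vector. We allow the index to be $0$, in which case the action is orthogonal.

**Lemma 5.1.** *The space $\mathcal H$ has an invariant filtration whose pieces are all finite-dimensional except one. For an equivalent norm, this piece is a reduced space of index at most $p$.*

*Proof.* We argue by induction on $p$. Suppose that a finite-dimensional invariant subspace $F$ contains a non-zero non-negative vector, and let $I=F\cap F^{[\perp]}$. If $I\neq0$, we use the filtration $I\subset I^{[\perp]}\subset\mathcal H$, whose middle piece has index $p-\dim I$. If $I=0$, then $\mathcal H/F$ is isomorphic to $F^{[\perp]}$, which has index less than $p$. ∎

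The next lemma is the only place where we use that a space is reduced. The end of its proof is Furstenberg's classical argument on subspaces of maximal measure.

**Lemma 5.2.** *Assume that $\mathcal H$ is reduced. Let $Y$ be a random subspace of fixed finite dimension, independent of $\mathscr F$, such that $g_1Y$ has the same law as $Y$. Let $Y'$ be a finite-dimensional $\mathscr F$-measurable subspace such that $g_1Y'=Y'\circ T$. Then, almost surely, $Y\cap Y'$ contains no non-zero non-negative vector.*

*Proof.* For a finite-dimensional subspace $y$, let $R(y)$ be the smallest subspace that almost surely contains $y\cap Y'$. It is the range of the expectation of the orthogonal projection on $y\cap Y'$, so it depends measurably on $y$.

We have $g_1(y\cap Y')=g_1y\cap(Y'\circ T)$, and $Y'\circ T$ is independent of $g_1$. Hence $R(gy)\subset gR(y)$ for $\mu$-almost every $g$. The dimensions of $R(g_1Y)$ and $R(Y)$ have the same law, so $R(g_1Y)=g_1R(Y)$ almost surely. Thus the law of $R(Y)$ is stationary.

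Let $\nu$ be the restriction of this law to the subspaces that contain a non-zero non-negative vector. It is again stationary. If the conclusion fails, then $\nu\neq0$.

Let $Y_1',Y_2',\dots$ be independent copies of $Y'$. By the law of large numbers for the projections on $y\cap Y_i'$, almost surely $R(y)\subset Y_1'+\dots+Y_m'$ for large $m$. By Fubini's theorem, there is a finite-dimensional subspace $F$ such that $f(F):=\nu\{R:R\subset F\}$ is positive.

Let $d$ be the least dimension of such an $F$. Two distinct subspaces of dimension $d$ satisfy $f(F\cap F')=0$. Hence $f$ attains its maximum in dimension $d$ on a finite set. As $f(F)=\int f(g^{-1}F)\,\mu(dg)$, this finite set is invariant. The sum of its elements contradicts the assumption that $\mathcal H$ is reduced. ∎

### 5.2. The bundle of non-negative subspaces

Let $B$ be the set of linear contractions $b:\mathcal H_+\to\mathcal H_-$. It is compact and metrizable for the weak operator topology. The graphs $W_b=(1+b)\mathcal H_+$ are exactly the maximal non-negative subspaces of $\mathcal H$. In block notation, $gW_b=W_{gb}$, where
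$$gb=(g_{-+}+g_{--}b)(g_{++}+g_{+-}b)^{-1}.$$
This is weakly continuous in $b$, since the second factor acts on a finite-dimensional space. For $1\leq k\leq p$, the maps $\iota_b=\wedge^k(1+b)$ define a weak bundle in $\wedge^k\mathcal H$, with fibers $\wedge^kW_b$.

Suppose that $\lambda_k>\lambda_{k+1}$, so that $\wedge^k\mathcal H$ has a simple top exponent. The vectors given by Lemma 2.1 are limits of decomposable vectors, hence decomposable. We denote by $\xi_k$ and $\eta_k$ both these vectors and the corresponding $k$-dimensional subspaces.

For $g\in G$, we have $g^*=Jg^{-1}J$. Thus $J$ exchanges the eigenspaces of $g^*g$ with eigenvalues $t$ and $1/t$, and the sum of those with $t>1$ is isotropic. It follows that $\xi_k$ and $\zeta_k:=J\eta_k$ are isotropic. By Lemma 2.1(2),
$$g_1\xi_k=\xi_k\circ T,\qquad g_1\zeta_k=\zeta_k\circ T.$$

A stationary measure on $B$ defines a stationary chain $W_n=g_nW_{n-1}$, $n\in\mathbb Z$. This is a Markovian extension of $\Omega$, with $\widehat{\mathscr P}=\mathscr P\vee\sigma(W_0)$. It is ergodic if the stationary measure is.

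**Proposition 5.3.** *Assume that $\mathcal H$ is reduced and that $\lambda_k>\lambda_{k+1}$. Then Proposition 3.3 applies to $\wedge^k\mathcal H$, both for $(g_n)$ and for the adjoint sequence. Moreover, every stationary chain satisfies $\xi_k\subset W_0$ almost surely.*

*Proof.* Let $W$ be a maximal non-negative subspace with $\wedge^kW\perp\eta_k$. The orthogonal projection from $W$ to $\eta_k$ is not onto, so some non-zero $v\in\eta_k$ is orthogonal to $W$. The vector $Jv$ is isotropic and lies in $W^{[\perp]}$. Hence $W+\mathbb RJv$ is non-negative, so $Jv\in W$ and $W\cap\zeta_k\neq0$. By Lemma 5.2, every stationary chain therefore satisfies
$$\wedge^kW_0\not\perp\eta_k\quad\text{almost surely.} \tag{5.1}$$

The set of $b$ such that $\wedge^kW_b\subset L$ is closed and is mapped into itself by $\mu$-almost every $g$. If it were non-empty, it would carry a stationary measure, contradicting (5.1). Thus Proposition 3.3 applies. Since $g^*=Jg^{-1}J$, the space $\mathcal H$ is also reduced for the adjoint sequence, and the same argument applies to it.

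By (5.1), choose $w\in\wedge^kW_0$ with $\langle w,\eta_k\rangle\neq0$. The directions of $S_nw$ and $S_n\xi_k$ are both asymptotic to that of $S_n\eta(\wedge^kS_n)$. Hence the distance from $\xi_k\circ T^n$ to $\wedge^kW_n$ tends to $0$. As this sequence is stationary, it vanishes. ∎

## 6. Positivity of the exponents

The following proposition is related to the boundary maps into maximal isotropic subspaces constructed in [DLP23], under the assumption that $p\leq2$ or that the group is Zariski dense.

**Proposition 6.1.** *If $\mathcal H$ is reduced and $p\geq1$, then $\lambda_p>0$.*

We will use the measurable Adams–Ballmann theorem of Duchesne [Duc13, Section 1.2]. If a group acts ergodically and amenably on the base of a measurable field of complete CAT(0) spaces of finite telescopic dimension, and acts by isometries on the field, then there is an invariant section of the boundary field or an invariant Euclidean subfield. This applies to the group $\mathbb Z$ and to the symmetric spaces of $\mathrm O(p',\infty)$.

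*Proof.* Suppose that the number $q$ of positive exponents is less than $p$. Put $\xi=\xi_q$ and $\zeta=\zeta_q$, with $\xi=\zeta=0$ if $q=0$. By Lemma 2.1(3), the form pairs these two isotropic subspaces non-degenerately. Hence
$$\mathcal N=(\xi+\zeta)^{[\perp]}$$
is an invariant field of spaces of index $p-q\geq1$. It is naturally isomorphic to the adapted bundle $\mathcal N^-=\xi^{[\perp]}/\xi$.

For the quotient norm on $\mathcal N^-$, the norm of $S_n$ is at most
$$\|\wedge^{q+1}S_n\|\,/\,\|(\wedge^qS_n)\xi\|=e^{o(n)}.$$
Its inverse has the same norm, as it preserves the form. Thus all finite-dimensional invariant subquotients of $\mathcal N^-$ have zero exponents.

*Step 1: a finite-dimensional subbundle.* Apply Duchesne's theorem to the field of symmetric spaces of $\mathcal N$. A boundary point determines a flag of non-zero isotropic subspaces [Duc13, Proposition 6.1]. The positive subspaces that belong to a given Euclidean subspace span a finite-dimensional space [Duc13, Proposition 2.6]. In both cases, we obtain an invariant measurable subbundle $\mathcal Y\subset\mathcal N$ over $\Omega$, of finite rank, which contains a non-zero non-negative vector.

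*Step 2: the subspace $\xi+\mathcal Y$ depends only on the past.* Take an ergodic stationary chain $(W_n)$ as in Section 5.2. By Proposition 5.3, $W_0$ contains $\xi$. As $W_0$ is non-negative and $\xi$ is isotropic, $W_0\subset\xi^{[\perp]}$. Let $\overline W=W_0/\xi$, and let $I$ be the radical of the form on $\overline W$. We get an adapted invariant filtration
$$0\subset I\subset\overline W\subset I^{[\perp]}\subset\mathcal N^-.$$

The form is positive definite on $\overline W/I$, whose dimension is the index of $I^{[\perp]}/I$. The orthogonal complement of $\overline W/I$ is therefore negative definite, and it is isomorphic to $I^{[\perp]}/\overline W$. On the two middle pieces, the form thus defines equivalent Hilbert norms that the cocycle preserves.

The bundle $I$ is finite-dimensional and has zero exponents, and the last piece is its dual. Apply (Z) to $I$. By (L), the resulting section is $\widehat{\mathscr P}$-measurable, so the finite extension attached to it is again Markovian. On this extension, $I$ has an adapted flag with invariant conformal structures on its pieces. Normalize these structures so that they have the same volumes as the Euclidean quotient norms. The pieces are then neutral, by Section 4.1, and so are their duals.

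Lemma 4.2 now shows that $Y=\xi+\mathcal Y$ is measurable with respect to the extended past. Since $Y$ is a function on $\Omega$ and the extended past is independent of $\mathscr F$, the subspace $Y$ is $\mathscr P$-measurable.

*Step 3: conclusion.* Replace $(g_n)$ by $(g_{1-n}^{-1})$. This preserves the exponents and the invariant subspaces. It exchanges the past with the future, and $\xi$ with $\zeta$. By Step 2, the subspace $Y'=\zeta+\mathcal Y$ is therefore $\mathscr F$-measurable. Both $Y$ and $Y'$ are equivariant, and their intersection contains $\mathcal Y$. This contradicts Lemma 5.2. ∎

## 7. Limit theorems for the distance

Fix a filtration as in Lemma 5.1, and denote its pieces by $V_i$. Changing a norm to an equivalent one modifies the logarithms below by bounded amounts.

Let $V$ be one of the pieces. Proposition 3.3 applies to every exterior power of $V$ with a simple top exponent, and to its adjoint. If $V$ is finite-dimensional, we take for $B$ a point and for the fiber the whole space. If $V$ is reduced, this is Proposition 5.3.

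### 7.1. Proof of Theorem 1.4

For $k\in K$, the module $\wedge^k\mathcal H$ has a simple top exponent. By Lemma 2.2, up to a tight sequence,
$$\log\|\wedge^kS_n\|=\sum_i\log\|S_n\|_{\wedge^{k_i}V_i}$$
for some piece $\bigotimes_i\wedge^{k_i}V_i$ whose top exponent is simple and equal to $\lambda_1+\dots+\lambda_k$. Since $s_2(h\otimes h')\geq s_1(h)s_2(h')$, each factor also has a simple top exponent.

Apply Proposition 3.3 to all the factors that occur for $k\in K$. Take an ergodic stationary measure on the product of the resulting spaces $X$, and let $x$ have this law and be independent of $\mathscr F$. By Proposition 3.3 and Lemma 2.1, the vector in Theorem 1.4 is, up to a term that tends to $0$ in probability, of the form $M_n/\sqrt n$. Here $(M_n)$ is a martingale with stationary, ergodic and square integrable increments. The central limit theorem for such martingales [Bil61] concludes the proof. ∎

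### 7.2. Proof of Theorem 1.5

Let $V$ be a piece. We claim that every exterior power of $V$ has rate at most its top exponent.

Let $d=\dim V$ if $V$ is finite-dimensional, and let $d$ be the index of $V$ otherwise. In the second case, $\|\wedge^jS_{a,b}\|=\|\wedge^dS_{a,b}\|$ for $j>d$. It is thus enough to treat $1\leq j\leq d$.

Let $k_1<\dots<k_m$ be the integers $k\geq1$ such that $\wedge^kV$ has a simple top exponent, and put $k_0=0$. We have $k_m=d$; in the reduced case, this is Proposition 6.1. Let $\xi^i$ and $\eta^i$ be the $k_i$-dimensional subspaces given by Lemma 2.1, with $\xi^0=\eta^0=0$. They increase with $i$, being limits of nested singular subspaces.

Let $\Delta_i$ be the integrable function given by Lemma 3.2 for $\wedge^{k_i}V$, with $\Delta_0=0$. The cosines of the principal angles between $\xi^i$ and $\eta^i$ have product at least $e^{-\Delta_i}$. Hence $V=\xi^i\oplus(\eta^i)^\perp$, and both projections have norm at most $2e^{\Delta_i}$.

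The subspace $Y_i=\xi^i\cap(\eta^{i-1})^\perp$ is equivariant. It is a complement of $\xi^{i-1}$ in $\xi^i$, and of $(\eta^i)^\perp$ in $(\eta^{i-1})^\perp$. It therefore defines an equivariant isomorphism
$$H_i:\xi^i/\xi^{i-1}\longrightarrow(\eta^{i-1})^\perp/(\eta^i)^\perp,\qquad\log N(H_i)\leq\Delta_{i-1}+\Delta_i+\log2.$$
Choose $\mathscr P$-measurable orthonormal frames on the left and $\mathscr F$-measurable ones on the right. The action of $g_1$ gives two matrix cocycles $A^i$ and $A'^i$, which are conjugated by $H_i$.

Put $\theta_i=\ell_{k_i}$. By Lemma 2.1, the determinant of $S_n$ on $\xi^i$ has exponent $\ell_1+\dots+\ell_{k_i}$. The sum of the exponents of $A^i$ is thus $(k_i-k_{i-1})\theta_i$. On the other hand,
$$\|A^i_{0,n}\|\cdot|\det(S_n|_{\xi^{i-1}})|\leq\|\wedge^{k_{i-1}+1}S_n\|,$$
so no exponent of $A^i$ exceeds $\theta_i$. All these exponents are therefore equal to $\theta_i$. By Proposition 4.1, $A^i$ has rate at most $\theta_i$.

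In orthonormal frames adapted to the flag $(\xi^i)$, the cocycle on $\xi^m$ is block triangular with diagonal blocks $A^i$. The pieces of its $j$-th exterior power have rates at most $\sum_ij_i\theta_i$, where $j_i\leq k_i-k_{i-1}$ and $\sum_i j_i=j$. These numbers are at most $\ell_1+\dots+\ell_j$. By Lemma 2.3, $\wedge^j\xi^m$ has rate at most $\ell_1+\dots+\ell_j$.

Each singular value of the restriction of $S_{a,b}$ to $\xi^m\circ T^a$ is at most the corresponding singular value of $S_{a,b}$. The product of the $d$ ratios is at least $e^{-\Delta_m\circ T^a}$. Consequently,
$$\|\wedge^jS_{a,b}\|\leq e^{\Delta_m\circ T^a}\,\big\|\wedge^j(S_{a,b}|_{\xi^m\circ T^a})\big\|.$$
The claim now follows from Lemma 2.4.

By the claim, each piece of $\wedge^k\mathcal H$ has rate at most its top exponent, which is at most $\lambda_1+\dots+\lambda_k$. By Lemma 2.3, the variable
$$U_n=\log\|\wedge^kS_n\|-n(\lambda_1+\dots+\lambda_k)$$
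satisfies $\mathbb EU_n^+=O(n^\alpha)$. Subadditivity gives $\mathbb EU_n\geq0$, whence $\mathbb E|U_n|\leq2\,\mathbb EU_n^+=O(n^\alpha)$. Taking differences in $k$ proves the theorem. ∎

### 7.3. Proof of Theorem 1.1

Write $\kappa(S_n)=n\lambda+R_n$. By Theorem 1.5 with $\alpha=2/3$, the sequence $R_n/n^{2/3}$ is tight. On the event $|R_n|\leq n|\lambda|/2$, whose probability tends to $1$, Taylor's formula gives
$$d(o,S_no)-n|\lambda|=\frac{\langle R_n,\lambda\rangle}{|\lambda|}+O\Big(\frac{|R_n|^2}{n|\lambda|}\Big).$$
The last term is of order at most $n^{1/3}$ in probability. Summation by parts gives
$$\langle R_n,\lambda\rangle=\sum_{k\in K}(\lambda_k-\lambda_{k+1})\Big(\log\|\wedge^kS_n\|-n(\lambda_1+\dots+\lambda_k)\Big).$$
The conclusion follows from Theorem 1.4. ∎

## 8. A counterexample for general operators

*Proof of Proposition 1.6.* Let $(e_j)_{j\geq0}$ be an orthonormal basis of a Hilbert space $E$. For a constant $c>0$ to be chosen, define two trace class operators by
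$$t_0e_j=2^{-j}e_{j+1},\qquad t_1e_j=c\exp(-2^{2j/3})\,e_0.$$
We make them invertible by a dilation. On $V=\ell^2(\mathbb Z,E)$, set
$$(h_ix)_0=x_{-1}+t_ix_0,\qquad(h_ix)_m=x_{m-1}\quad(m\neq0).$$
The operators $h_0$ and $h_1$ are invertible, and they are trace class perturbations of the shift.

Choose the indices by tossing a fair coin. Let $S_n$ be the product of the $h_i$, and let $t_{a,b}$ be the corresponding partial products of the $t_i$. We have $(S_nx)_0=\sum_{a=0}^nt_{a,n}x_{-a}$, and $(S_nx)_m=(S_{n-m}x)_0$ for $0\leq m\leq n$. The other coordinates are only shifted. Hence
$$\|t_{0,n}\|\leq\|S_n\|\leq2(n+1)^2\max_{0\leq a\leq b\leq n}\|t_{a,b}\|. \tag{8.1}$$

Cut the sequence of tosses after each occurrence of $1$. A block $t_1t_0^j$ has probability $2^{-j-1}$, and it multiplies $e_0$ by $e^X$, where
$$X=\log c-2^{2j/3}-\tfrac12j(j-1)\log2.$$
The variable $X$ is integrable and has infinite variance. We choose $c$ so that $\mathbb EX>0$. Let $\Sigma_k$ be the sum of the values of $X$ for the first $k$ blocks, and let $\nu_n$ be the number of blocks completed at time $n$.

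The length of the incomplete block at time $n$ is tight, so $\log\|t_{0,n}\|\geq\Sigma_{\nu_n}-O_{\mathbb P}(1)$. Since $\|t_0\|=1$ and $t_1$ has range $\mathbb Re_0$, we also have
$$\max_{a\leq b\leq n}\log\|t_{a,b}\|\leq C+\max_{1\leq k\leq l\leq\nu_n}(\Sigma_l-\Sigma_k).$$
A random walk with positive drift has a finite infimum. Applying this to the blocks read forward from time $0$ and backward from time $n$, we see that the right-hand side is at most $\Sigma_{\nu_n}+O_{\mathbb P}(1)$. By (8.1), and since $\nu_n=n/2+O_{\mathbb P}(\sqrt n)$,
$$\log\|S_n\|=\Sigma_{\lfloor n/2\rfloor}+O_{\mathbb P}(\sqrt n).$$
Thus $\ell_1=\mathbb EX/2>0$. As $X$ has infinite variance, $(\Sigma_m-b_m)/\sqrt m$ is not tight for any centering $(b_m)$. The same is therefore true for $\log\|S_n\|$.

It remains to show that $\ell_1$ is simple. Filter $V$ by the sequences supported on $\{m\geq1\}$ and on $\{m\geq0\}$. On the pieces of $\wedge^2V$, the products act by contractions, by $t_{a,b}$ tensored with a contraction, or by $\wedge^2t_{a,b}$. The last operator has norm at most $1$, because $t_1$ has rank one.

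By the law of large numbers, almost surely $\log\|t_{a,b}\|\leq(b-a)\ell_1+o(n)$, uniformly for $a\leq b\leq n$. Lemma 2.3 then gives $\ell_1+\ell_2\leq\ell_1$. Hence $\ell_2\leq0<\ell_1$. ∎
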